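\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\Ent}{\mathrm{Ent}}

\title{Failure and recovery of the fluctuation dissipation theorem\\ in infinite dimensions}
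\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fluctuation dissipation theorem expresses the linear response of a system as a correlation between the observable of interest and a conjugate function of the unperturbed state. We show that it is false for dissipative hypoelliptic stochastic PDEs driven by finitely many noises, including the two-dimensional Navier--Stokes equations at every viscosity: for generic forcings there is no conjugate function of finite variance, although linear response holds. We also show that the theorem is recovered as a limit, if the conjugate function is computed from data blurred by Gaussian noise of size $\eps$. For Navier--Stokes and a forcing on finitely many modes, the error is $O(\eps^{1-\theta})$ and the variance is $O(\eps^{-\theta})$ for every $\theta>0$.
\end{abstract}

\section{Introduction}

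According to the fluctuation dissipation theorem (FDT), the reaction of a system to a weak external force can be read off from its spontaneous fluctuations \cite{Kubo}. Suppose that $u_t$ is a stationary Markov process on $\R^n$ whose law $\mu$ has a smooth density $p$. The first order effect at time $t$, on an observable $\phi$, of an impulse in the direction $f$ is then
\begin{equation}\label{e:FDT}
R_{f,\phi}(t)=\E\bigl(\Theta(u_0)\,\phi(u_t)\bigr)\;,\qquad \Theta=-f\cdot\nabla\log p\;.
\end{equation}
Integrating over $t$ gives the Green--Kubo formula for the response to a constant force. Leith \cite{Leith} proposed to predict climate change from present-day statistics in this way, and many algorithms have been built on his proposal \cite{MAG,GB,CH,GDBS,GFS}.

For deterministic dissipative systems, $\mu$ is typically singular in the stable directions and \eqref{e:FDT} breaks down \cite{Ruelle}. The customary remedy is to add noise. Hairer and Majda \cite{HM} proved that noise does make stationary averages differentiable with respect to parameters, even if it acts on only a few degrees of freedom of an infinite-dimensional system. Their formula involves the derivative of the transition operator, and they reduce it to a correlation function only when the state space is $\R^n$ and $\mu$ has a density. This leaves open Leith's question for the fluid equations that motivate the theory: is the response a correlation function?

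The aim of this article is to answer this question. Our results are abstract, but the model case is the 2D Navier--Stokes system on the torus, at any viscosity, driven by white noise on finitely many Fourier modes as in \cite{NS}. For it we prove the following (Theorem~\ref{theo:NS}).
\begin{enumerate}
\item \emph{The FDT is false.} There is a forced wave vector $k$ such that, whenever $\hat f(k)\neq0$, no $\Theta\in L^2(\mu)$ satisfies the first identity in \eqref{e:FDT}, or even the Green--Kubo formula, for all observables.
\item \emph{The FDT is true as a limit.} Add Gaussian noise of size $\eps$ to samples of $\mu$, and let $\Theta_\eps$ be the conjugate function of the blurred measure. For every smooth $f$, the resulting correlation functions converge to $R_{f,\phi}$, and their time integrals converge to the derivative of the stationary average. If $f$ is any trigonometric polynomial, inside the range of the noise or not, the error is $O(\eps^{1-\theta})$ and $\|\Theta_\eps\|_{L^2}=O(\eps^{-\theta})$ for every $\theta>0$.
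\end{enumerate}
The two statements have a common cause. Hypoellipticity spreads $\mu$ over infinitely many directions, which is why blurring does no harm. Dissipation contracts almost all of these directions, so the present state must record information about the recent noise at an infinite rate. An exact FDT would bound this rate by the variance of $\Theta$.

Rigorous versions of the FDT for Markov processes with regular invariant densities can be found in \cite{DD}. For stochastic PDEs, linear response is studied further in \cite{CKB}. When the noise acts on all modes and is rough enough, invariant measures can have logarithmic derivatives \cite{DPD} and can be equivalent to Gaussian measures \cite{CHT}. For degenerate noise, the finite-dimensional projections of $\mu$ are known to have smooth densities \cite{MP}, but we know of no earlier result on the differentiability of $\mu$ itself for Navier--Stokes. Blurred versions of \eqref{e:FDT} are used in practice, through kernel density estimates \cite{CH} or score matching \cite{GDBS,GFS}. Their convergence was proved in \cite{GWW} for expanding maps in dimension one with a $\CC^4$ density, a situation where the exact FDT already holds.

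The closest precursor of our negative result is the identity between Fisher information and the sum of the Lyapunov exponents in \cite{BBP}. For a Galerkin truncation, it says that the variances of the conjugate functions of the noise directions add up to twice the trace of the viscous term, which diverges with the resolution. This does not decide the question for the PDE, since Fisher information can drop under weak limits. We instead compare entropy with dimension, in the spirit of \cite{LY}, using F\"ollmer's approach to time reversal \cite{Follmer} and an observer based on determining modes \cite{FP,AOT,BLSZ}. The positive result builds on approximate integration by parts \cite{NS,Hypo}, on the small-time expansions of Kusuoka and Stroock \cite{KuSt}, and on a balancing of errors of the kind used in \cite{DR,BC}.

The abstract results are stated and proved in Section~\ref{sec:main}. Section~\ref{sec:domain} shows that their main assumption follows from H\"ormander's bracket condition and provides the rates. Section~\ref{sec:NS} treats the Navier--Stokes equations.

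\section{Main results}\label{sec:main}

Let $H$ be an infinite-dimensional real Hilbert space. Let $A$ be a selfadjoint operator with an orthonormal eigenbasis $(e_n)_{n\ge1}$ and eigenvalues $0<\lambda_1\le\lambda_2\le\dots$, such that $\sum\lambda_n^{-\beta}<\infty$ for some fixed $\beta>0$. We write $H^s$ for the scale of spaces with norms $\|u\|_s=\|A^{s/2}u\|$, and set $H^\infty=\bigcap_sH^s$ and $E=H^\beta$. The projection onto the span of $e_1,\dots,e_n$ is denoted by $\Pi_n$. We consider the equation
\begin{equation}\label{e:SPDE}
du=b(u)\,dt+Q\,dW\;,\qquad b(u)=-Au+N(u)\;,
\end{equation}
where $N\colon H^1\to H^{-1}$ is smooth, $W$ is a standard Wiener process in $\R^d$, and the columns $\sigma_1,\dots,\sigma_d$ of $Q$ belong to $H^\infty$. Our first assumption collects the usual well-posedness properties.

\begin{assumption}\label{ass:basic}
\begin{enumerate}
\item[(a)] Let $T>0$, $v_0\in H$, $n\ge1$, $\kappa\ge0$, and let $X$ be a continuous path in a finite-dimensional subspace of $H^\infty$ with $X_0=0$. Then the equation
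\[
v_t=v_0+\int_0^t\bigl(b(v_s)-\kappa\Pi_nv_s\bigr)\,ds+X_t
\]
has exactly one solution in $\CC([0,T],H)\cap L^2([0,T],H^1)$. It depends measurably on $(v_0,X)$, and $N(v)\in L^2([0,T],H^{-1})$.
\item[(b)] The linearised equation $\partial_t\zeta=Db(u_t)\zeta$ has a strongly continuous solution operator $J_{s,t}$ on $H$. The solution $u_t$ of \eqref{e:SPDE} is a $\CC^1$ function of $u_0$ with derivative $J_{0,t}$. For fixed $u_0$ it belongs to $\mathbb D^{1,2}(H)$, with Malliavin derivative $J_{s,t}Q$ at time $s\le t$.
\item[(c)] There are an invariant probability measure $\mu$ and $\eta>0$ such that, for every $u_0$ and $T$,
\[
\E\sup_{0\le s\le t\le T}\|J_{s,t}\|^2\le C_Te^{\eta\|u_0\|^2}\;,\qquad\int e^{8\eta\|u\|^2}\mu(du)<\infty\;.
\]
\end{enumerate}
\end{assumption}

Unless stated otherwise, $u_t$ denotes the stationary solution with law $\mu$. Let $\CP_t$ be the Markov semigroup, and let $\CC$ be the space of $\CC^1$ functions $\psi\colon H\to\R$ for which
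\[
\|\psi\|_\CC=\sup_{u\in H}e^{-\eta\|u\|^2}\bigl(|\psi(u)|+\|D\psi(u)\|\bigr)
\]
is finite. By Assumption~\ref{ass:basic}, $\CP_t$ maps $\CC^1_b(H)$ into $\CC$. A \emph{test function} is a smooth compactly supported function of $\Pi_nu$ for some $n$. For long times we use a spectral gap of the type on which \cite{HM} is based.

\begin{assumption}\label{ass:gap}
The operators $\CP_t$ map $\CC$ into itself, and $\|\CP_t\phi-\scal{\phi,\mu}\|_\CC\le Ce^{-\gamma t}\|\phi\|_\CC$ for some $\gamma>0$.
\end{assumption}

A \emph{perturbation} is a vector field $F\in L^2(\mu;E)$, and a \emph{forcing} is a constant perturbation $f\in E$. The response function is
\[
R_{F,\phi}(t)=\int D(\CP_t\phi)(u)F(u)\,\mu(du)\;.
\]
We call $\Theta^F\in L^2(\mu)$ a \emph{conjugate observable} for $F$ if
\begin{equation}\label{e:conj}
\int D\psi(u)F(u)\,\mu(du)=\int\Theta^F(u)\psi(u)\,\mu(du)
\end{equation}
for all test functions $\psi$. By mollification, truncation and dominated convergence, \eqref{e:conj} then holds for all $\psi\in\CC$. Taking $\psi=\CP_t\phi$ gives the FDT, $R_{F,\phi}(t)=\E(\Theta^F(u_0)\phi(u_t))$.

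We now define the blurred version. Let $\xi_n$ be standard normal variables, independent of each other and of everything else, and set
\[
\xi=\sum_n\lambda_n^{-\beta/2}\xi_ne_n\in H\;,\qquad\xi(g)=\sum_n\lambda_n^{\beta/2}\scal{g,e_n}\,\xi_n\quad(g\in E)\;,
\]
so that $\E\,\xi(g)^2=\|g\|_E^2$. With $z=u_0+\eps\xi$, define
\begin{equation}\label{e:blur}
\Theta^F_\eps(z)=\eps^{-1}\,\E\bigl(\xi(F(u_0))\,\big|\,z\bigr)\;.
\end{equation}

\begin{remark}
The function $\Theta_\eps^F$ depends on the dynamics only through $\mu$. It is obtained by a least squares regression on blurred samples, known as denoising score matching \cite{Vincent}. For a forcing $f$, it is the conjugate observable of $f$ with respect to the law of $z$.
\end{remark}

The quality of \eqref{e:blur} is governed by
\[
\omega_F(\eps)=\inf_G\bigl(\|F-G\|_{L^2(\mu;E)}+\eps\|\Theta^G\|_{L^2(\mu)}\bigr)\;,
\]
where $G$ runs over the perturbations that have a conjugate observable. The next assumption is our abstract form of hypoellipticity.

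\begin{assumption}\label{ass:dense}
The perturbations that have a conjugate observable are dense in $L^2(\mu;E)$. Equivalently, $\omega_F(\eps)\to0$ as $\eps\to0$ for every perturbation $F$.
\end{assumption}

\begin{remark}
Some condition of this kind is needed. If $Q=0$ and $\mu$ is a point mass, then every correlation with $\Theta^F_\eps$ vanishes, while the response does not.
\end{remark}

Our last assumption expresses that the linear dissipation dominates at small scales.

\begin{assumption}\label{ass:modes}
There are a measurable function $\Gamma\colon H^1\to\R_+$ and constants $c,C>0$ such that, for all $u,v\in H^1$ and $t\ge0$,
\[
\scal{N(u)-N(v),u-v}\le\tfrac12\|u-v\|_1^2+\Gamma(u)\|u-v\|^2\;,\qquad\E\exp\Bigl(4\int_0^t\Gamma(u_s)\,ds\Bigr)\le Ce^{4ct}\;.
\]
\end{assumption}

We can now state the two main results.

\begin{theorem}\label{theo:limit}
Under Assumptions~\ref{ass:basic} and~\ref{ass:gap}, there are $\eps_0,C>0$ such that
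\begin{equation}\label{e:limit}
\bigl|R_{F,\phi}(t)-\E\bigl(\Theta^F_\eps(z)\phi(u_t)\bigr)\bigr|\le C\,\omega_F(\eps)\,e^{-\gamma t}\|\phi\|_\CC\;,\qquad\|\Theta_\eps^F\|_{L^2}\le\frac{\omega_F(\eps)}\eps\;,
\end{equation}
for every perturbation $F$, every $\phi\in\CC$, $t\ge0$ and $\eps\le\eps_0$. If Assumption~\ref{ass:dense} also holds, then the correlation functions converge to $R_{F,\phi}$ as $\eps\to0$, both uniformly and in $L^1(\R_+)$.
\end{theorem}

\begin{theorem}\label{theo:fail}
Under Assumptions~\ref{ass:basic}, \ref{ass:dense} and~\ref{ass:modes}, at least one of $\sigma_1,\dots,\sigma_d$ has no conjugate observable. Thus the forcings that have one form a linear subspace of $E$ which does not contain the range of $Q$. For every $f$ outside this subspace, the following hold.
\begin{enumerate}
\item[(a)] If $\Theta_j\in L^2(\mu)$ and $\E(\Theta_j(u_0)\phi(u_t))\to R_{f,\phi}(t)$ for all test functions $\phi$ and all $t>0$, then $\|\Theta_j\|_{L^2}\to\infty$. In particular, no $\Theta\in L^2(\mu)$ satisfies the FDT, and $\|\Theta^f_\eps\|_{L^2}\to\infty$ as $\eps\to0$.
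\item[(b)] If Assumption~\ref{ass:gap} also holds, then no $\Theta\in L^2(\mu)$ satisfies
\begin{equation}\label{e:GK}
\int_0^\infty R_{f,\phi}(t)\,dt=\int_0^\infty\mathrm{Cov}\bigl(\Theta(u_0),\phi(u_t)\bigr)\,dt\qquad\text{for all }\phi\in\CC\;.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:finite}
Theorem~\ref{theo:limit} remains useful if only $n$ modes are observed. Replace $\Theta^F_\eps$ by $\E(\Theta^F_\eps\,|\,\Pi_nz)$. The difference of the two is orthogonal to $\psi(\Pi_nz)$, where $\psi=\CP_t\phi-\scal{\phi,\mu}$. The correlation therefore changes by at most
\[
C\eps^{-1}\omega_F(\eps)\bigl(\eps+\|u_0-\Pi_nu_0\|_{L^4}\bigr)e^{-\gamma t}\|\phi\|_\CC\;.
\]
For a forcing $f$ in the range of $\Pi_n$, the new observable is $-f\cdot\nabla\log p$, where $p$ is the density of $\Pi_nz$. This is the classical formula \eqref{e:FDT}, applied to a Gaussian kernel smoothing of the resolved modes.
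\end{remark}

\begin{remark}
Theorem~\ref{theo:fail} concerns conjugate observables of finite variance. It does not exclude merely integrable ones, and it does not say which of the $\sigma_i$ is at fault. Theorem~\ref{theo:limit} does not address the statistical error made in learning $\Theta_\eps^F$ from a finite sample.
\end{remark}

The first theorem rests on the following lemma, which does not use the spectral gap.

\begin{lemma}\label{lem:blur}
Under Assumption~\ref{ass:basic}, for $\eps\le\eps_0$ and $\psi\in\CC$, one has $\|\Theta^F_\eps\|_{L^2}\le\omega_F(\eps)/\eps$ and
\[
\bigl|\E\bigl(\Theta^F_\eps(z)\psi(u_0)\bigr)-\E\bigl(D\psi(u_0)F(u_0)\bigr)\bigr|\le C\omega_F(\eps)\|\psi\|_\CC\;.
\]
\end{lemma}

\begin{proof}
Write $u=u_0$ and choose $\eps_0$ with $\E\exp(10\eta\eps_0^2\|\xi\|^2)<\infty$. On the segment from $u$ to $z$, the norm is at most $\|u\|+\eps\|\xi\|$. Hence
\begin{equation}\label{e:psi}
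\|\psi(z)-\psi(u)\|_{L^2}\le C\eps\|\psi\|_\CC\;,\qquad\|D\psi(z)\|_{L^2}+\|D\psi(u)\|_{L^2}\le C\|\psi\|_\CC\;.
\end{equation}
Gaussian integration by parts, conditionally on $u$, gives
\begin{equation}\label{e:Gauss}
\E\bigl(\Theta^F_\eps(z)\psi(z)\bigr)=\E\bigl(D\psi(z)F(u)\bigr)\;.
\end{equation}
Let $G$ have a conjugate observable. Applying \eqref{e:conj} to $\psi(\,\cdot+\eps\xi)$, conditionally on $\xi$, we obtain
\begin{equation}\label{e:shift}
\E\bigl(D\psi(z)G(u)\bigr)=\E\bigl(\Theta^G(u)\psi(z)\bigr)\;,
\end{equation}
first for $\psi\in\CC^1_b$ and then for $\psi\in\CC$ by truncation. Comparison with \eqref{e:Gauss} shows that $\Theta^G_\eps(z)=\E(\Theta^G(u)\,|\,z)$. Since $\Theta_\eps^F=\Theta_\eps^G+\Theta_\eps^{F-G}$, it follows that
\[
\|\Theta_\eps^F\|_{L^2}\le\|\Theta^G\|_{L^2}+\eps^{-1}\|F-G\|_{L^2(\mu;E)}\;,
\]
which proves the first claim. By \eqref{e:conj}, \eqref{e:Gauss} and \eqref{e:shift}, the difference in the second claim equals
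\[
\E\bigl(\Theta^F_\eps(z)(\psi(u)-\psi(z))\bigr)+\E\bigl(\Theta^G(u)(\psi(z)-\psi(u))\bigr)+\E\bigl((D\psi(z)-D\psi(u))(F-G)(u)\bigr)\;.
\]
We bound each term by Cauchy--Schwarz and \eqref{e:psi}, and take the infimum over $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:limit}]
Since $\Theta^F_\eps(z)$ is centred and $\xi$ is independent of the solution, the correlation in \eqref{e:limit} equals $\E(\Theta^F_\eps(z)\psi(u_0))$ with $\psi=\CP_t\phi-\scal{\phi,\mu}$. It remains to combine Lemma~\ref{lem:blur} with Assumption~\ref{ass:gap}.
\end{proof}

For the second theorem, we write $\I(\,\cdot\,;\,\cdot\,)$ for mutual information and $\Ent$ for differential entropy. We use their standard properties \cite{Gray,CT}, together with the following classical bound \cite{Duncan,Follmer}.

\begin{lemma}\label{lem:info}
Let $B$ be a Brownian motion in $\R^m$ for a filtration $(\CG_t)$, let $g$ be progressively measurable, and set $Z_t=B_t+\int_0^tg_s\,ds$ on $[0,T]$. For every $\CG_0$-measurable random variable $Y$ with values in a Polish space,
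\[
\I(Y;Z)\le\frac12\,\E\int_0^T|g_s|^2\,ds\;.
\]
\end{lemma}

\begin{proof}
Suppose first that $g$ is bounded. Girsanov's theorem provides a measure $\tilde\Prob$ which agrees with $\Prob$ on $\CG_0$ and under which $Z$ is a Brownian motion independent of $\CG_0$. The relative entropy of $\Prob$ with respect to $\tilde\Prob$ is the right hand side. It bounds the relative entropy of the law of $(Y,Z)$ with respect to a product measure, and hence bounds $\I(Y;Z)$. The general case follows by truncating $g$, since mutual information is lower semicontinuous under convergence in law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:fail}]
Suppose that every $\sigma_i$ has a conjugate observable. Let $\Theta$ be the vector formed by these observables, and set $S=\int|\Theta|^2d\mu<\infty$. We fix $T>0$, regard all processes as paths on $[0,T]$, and estimate in two ways how well $u_T$ can be located from the noise and a little extra information.

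\smallskip\noindent\textbf{Step 1: the state carries little information about the noise.} We claim that
\begin{equation}\label{e:step1}
\I(u_T;W)\le ST/2\;.
\end{equation}
Let $0\le s<t\le T$ and $\psi\in\CC^1_b(H)$. We use in turn integration by parts on Wiener space \cite{Nualart}, the Markov property, and \eqref{e:conj} applied to $\CP_{t-r}\psi\in\CC$. This gives
\begin{align*}
\E\bigl(\psi(u_t)(W^i_t-W^i_s)\bigr)&=\int_s^t\E\bigl(D\psi(u_t)J_{r,t}\sigma_i\bigr)\,dr=\int_s^t\E\bigl(D(\CP_{t-r}\psi)(u_r)\sigma_i\bigr)\,dr\\
&=\int_s^t\E\bigl(\Theta_i(u_r)\,\CP_{t-r}\psi(u_r)\bigr)\,dr=\E\Bigl(\psi(u_t)\int_s^t\Theta_i(u_r)\,dr\Bigr)\;.
\end{align*}
Thus $W_t-W_s-\int_s^t\Theta(u_r)\,dr$ has mean zero given $u_t$. This remains true if we also condition on the increments of $W$ after time $t$, because these are independent of the past.

Let $\CG_r$ be generated by $u_{T-r}$ and the increments of $W$ on $[T-r,T]$. This is an increasing family, since these data determine the solution on $[T-r,T]$. We have just shown that
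\[
r\mapsto W_T-W_{T-r}-\int_0^r\Theta(u_{T-s})\,ds
\]
is a continuous $\CG_r$-martingale. Its quadratic covariation is $r\,\mathrm{Id}$, so it is a Brownian motion by L\'evy's theorem. Since $u_T$ is $\CG_0$-measurable and the path $r\mapsto W_T-W_{T-r}$ determines $W$, Lemma~\ref{lem:info} yields \eqref{e:step1}.

\smallskip\noindent\textbf{Step 2: given the noise, the state can be tracked at a finite information rate.} Set $\kappa=c+2$, with $c$ as in Assumption~\ref{ass:modes}, and fix $m$ with $\lambda_{m+1}\ge2\kappa$. Let $B$ be a standard Brownian motion in $\Pi_mH$, independent of $(u_0,W)$. By Assumption~\ref{ass:basic}(a), we can define $v$ by
\[
dv=b(v)\,dt+Q\,dW+\kappa\Pi_m(u-v)\,dt+\kappa e^{-t}\,dB\;,\qquad v_0=0\;.
\]
Put $\rho=u-v$ and $Z_t=B_t+\int_0^te^s\Pi_m\rho_s\,ds$. Then $dv=b(v)\,dt+Q\,dW+\kappa e^{-t}dZ$, so that $v_T$ is a measurable function of $(W,Z)$, again by Assumption~\ref{ass:basic}(a).

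By the choice of $m$, we have $\|\rho\|_1^2+2\kappa\|\Pi_m\rho\|^2\ge2\kappa\|\rho\|^2$. It\^o's formula and Assumption~\ref{ass:modes} therefore give
\[
d\|\rho\|^2\le2\bigl(\Gamma(u)-\kappa\bigr)\|\rho\|^2\,dt+m\kappa^2e^{-2t}\,dt-2\kappa e^{-t}\scal{\rho,dB}\;.
\]
Conditionally on $(u_0,W)$, the function $t\mapsto\Gamma(u_t)$ is deterministic and the last term is a local martingale. Using an integrating factor, localisation and Fatou's lemma, we obtain
\[
\E\|\rho_t\|^2\le\E\Bigl(\|u_0\|^2e^{2\int_0^t(\Gamma(u_r)-\kappa)dr}\Bigr)+m\kappa^2\int_0^te^{-2s}\,\E\,e^{2\int_s^t(\Gamma(u_r)-\kappa)dr}\,ds\;.
\]
By Cauchy--Schwarz and stationarity, the two expectations on the right are bounded by $Ce^{-4t}$ and $Ce^{-4(t-s)}$ respectively. Hence
\begin{equation}\label{e:track}
\E\|\rho_t\|^2\le C_0e^{-2t}\;,
\end{equation}
with $C_0$ independent of $t$ and $T$. Lemma~\ref{lem:info}, for the filtration generated by $B$ and the whole of $(u_0,W)$, now gives $\I((u_0,W);Z)\le C_0T/2$. Since $u_T$ is a function of $(u_0,W)$, the chain rule and \eqref{e:step1} yield
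\begin{equation}\label{e:step2}
\I\bigl(u_T;(W,Z)\bigr)=\I(u_T;W)+\I(u_T;Z\,|\,W)\le\I(u_T;W)+\I\bigl((u_0,W);Z\bigr)\le\frac{S+C_0}2\,T\;.
\end{equation}

\smallskip\noindent\textbf{Step 3: locating the state requires much more information.} Fix any $n\ge1$ and let $y_\eps=\Pi_n(u_T+\eps\xi)$. Its density $p_\eps$ on $\R^n$ does not depend on $T$. By \eqref{e:Gauss}, for $j\le n$ the function $-\partial_j\log p_\eps$ is the conditional expectation of $\Theta_\eps^{e_j}(z)$ given $\Pi_nz$. De Bruijn's identity, Lemma~\ref{lem:blur} and Assumption~\ref{ass:dense} therefore give
\[
\frac d{d\eps}\Ent(y_\eps)=\eps\sum_{j\le n}\lambda_j^{-\beta}\int\frac{|\partial_jp_\eps|^2}{p_\eps}\le\frac1\eps\sum_{j\le n}\lambda_j^{-\beta}\omega_{e_j}(\eps)^2=o(1/\eps)\;.
\]
Since $\Ent(y_{\eps_0})$ is finite, integration shows that $\Ent(y_\eps)\ge-o(\log(1/\eps))$ as $\eps\to0$.

Now take $\eps=e^{-T}$. By \eqref{e:track}, we have $\E|y_\eps-\Pi_nv_T|^2\le Ce^{-2T}$. Recall that $v_T$ is a function of $(W,Z)$, and that Gaussians maximise entropy for a given second moment. Hence
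\[
\Ent(y_\eps\,|\,W,Z)\le\Ent(y_\eps-\Pi_nv_T)\le-nT+C_n\;.
\]
By the data processing inequality,
\[
\I\bigl(u_T;(W,Z)\bigr)\ge\I\bigl(y_\eps;(W,Z)\bigr)=\Ent(y_\eps)-\Ent(y_\eps\,|\,W,Z)\ge nT-o(T)\;.
\]
Comparing with \eqref{e:step2} and letting $T\to\infty$, we find that $2n\le S+C_0$. Neither $S$ nor $C_0$ depends on $n$, so this is a contradiction.

\smallskip\noindent\textbf{Step 4: consequences.} For $\psi\in\CC^1_b(H)$, the functions $R_{f,\psi}(t)=\E(D\psi(u_t)J_{0,t}f)$ and $\E(\Theta(u_0)\psi(u_t))$ are continuous at $t=0$, by dominated convergence. Suppose that the sequence in (a) had a bounded subsequence. A weak limit point would satisfy the FDT for all $t>0$. Letting $t\to0$, it would be a conjugate observable for $f$, which is excluded. The statement about $\Theta^f_\eps$ follows by applying this to $\E(\Theta^f_\eps(z)\,|\,u_0)$ and using Lemma~\ref{lem:blur}.

For (b), apply \eqref{e:GK} to $\phi=\psi-\CP_s\psi$, where $\psi$ is a test function. Both integrals telescope to the corresponding integrals for $\psi$ over $[0,s]$. Dividing by $s$ and letting $s\to0$ shows that $\Theta-\scal{\Theta,\mu}$ is a conjugate observable for $f$, which is again excluded.
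\end{proof}

\section{Domain of applicability}\label{sec:domain}

Of our four assumptions, only Assumption~\ref{ass:dense} is not standard. In this section we derive it from a bracket condition, and we show that $\omega_F(\eps)$ is almost of order $\eps$ when $F$ is itself a bracket.

A \emph{polynomial vector field} is a finite sum of maps $u\mapsto M(u,\dots,u)$, where $M$ is a multilinear map on $H^\infty$ with the following property: for every $s$ there is $r$ such that $M$ is bounded from a product of copies of $H^r$ to $H^s$. Such vector fields are closed under the bracket $[V,U]=DU\,V-DV\,U$.

\begin{assumption}\label{ass:poly}
The restriction of $b$ to $H^\infty$ is a polynomial vector field. The stationary solution has continuous paths in every $H^r$, and the random variables $\sup_{t\le1}\|u_t\|_r$ and $\sup_{s\le1}\|J_{s,1}\|_{E\to E}$ have moments of all orders. The variation of constants formula
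\begin{equation}\label{e:back}
J_{s,1}g=g+\int_s^1J_{r,1}Db(u_r)g\,dr
\end{equation}
holds for $g\in H^\infty$.
\end{assumption}

Let $q$ be the degree of $b$. We define polynomial vector fields $b_\alpha$, indexed by the multi-indices $\alpha\in\mathbb N^d$ with $|\alpha|\le q$, by
\[
b(u+Qx)=\sum_\alpha x^\alpha b_\alpha(u)\;,\qquad x\in\R^d\;.
\]
For words $w=\alpha_1\cdots\alpha_\ell$ in these multi-indices, set recursively
\[
V_{i,\emptyset}=\sigma_i\;,\qquad V_{i,w\alpha}=[V_{i,w},b_\alpha]\;.
\]
Let $\Lie$ be the linear span of all the $V_{i,w}$.

\begin{theorem}\label{theo:brackets}
Under Assumptions~\ref{ass:basic} and~\ref{ass:poly}, for every $V\in\Lie$ and $\theta>0$ there is $C$ such that
\begin{equation}\label{e:rate}
\omega_V(\eps)\le C\eps^{1-\theta}\;,\qquad\eps\le1\;.
\end{equation}
If $\{V(u):V\in\Lie\}$ is dense in $E$ for $\mu$-almost every $u$, then Assumption~\ref{ass:dense} holds.
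\end{theorem}

The exponent in \eqref{e:rate} does not deteriorate with the length of the bracket. To achieve this, we steer the solution during a short final time interval, with a control that cancels all unwanted terms of a Taylor expansion up to any given order.

For a continuous path $X\colon[0,1]\to\R^d$ with $X_0=0$, define
\[
I_\emptyset(r)=1\;,\qquad I_{\alpha w}(r)=\int_0^rX_s^\alpha\,I_w(s)\,ds\;.
\]
The weight of $w=\alpha_1\cdots\alpha_\ell$ is $|w|=\ell+\frac12\sum_j|\alpha_j|$. Fix $L\ge1$, and let $I(r;X)$ be the vector formed by the $I_w(r)$ for all words of length less than $L$. Let
\[
\CM(X)=\int_0^1I(r;X)\otimes I(r;X)\,dr
\]
be the corresponding Gram matrix. The following is a variant of a lemma of Kusuoka and Stroock \cite{KuSt}.

\begin{lemma}\label{lem:Gram}
If $X$ is a Brownian motion, then $\CM(X)$ is almost surely invertible and $\|\CM(X)^{-1}\|$ has moments of all orders.
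\end{lemma}

\begin{proof}
Denote by $\Lambda(X)$ the smallest eigenvalue of $\CM(X)$. Given $[r_0,r_0+\tau]\subset[0,1]$, let $Y_r=\tau^{-1/2}(X_{r_0+\tau r}-X_{r_0})$. We claim that
\begin{equation}\label{e:Chen}
I(r_0+\tau r;X)=T\,I(r;Y)\quad(0\le r\le1)\;,\qquad\|T^{-1}\|\le C\bigl(\tau^{-1}(1+\sup|X|)\bigr)^C\;,
\end{equation}
for a matrix $T$ that depends only on $\tau$ and on the restriction of $X$ to $[0,r_0]$. Indeed, $T$ is a product of three matrices. The first comes from splitting the domain of integration at $r_0$. It is unipotent with respect to the length of words, with entries of the form $I_w(r_0)$. The second comes from expanding each monomial $X^\alpha$ around $X_{r_0}$. It is unipotent with respect to the total degree, with entries that are polynomial in $X_{r_0}$. The third comes from rescaling, and is diagonal with entries $\tau^{|w|}$. From \eqref{e:Chen} we deduce that
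\begin{equation}\label{e:lower}
\Lambda(X)\ge\tau\|T^{-1}\|^{-2}\Lambda(Y)\;.
\end{equation}

Next we show that if $\scal{c,I(r;X)}=0$ for all $r$ and all paths $X$, then $c=0$. Setting $r=0$ gives $c_\emptyset=0$. Differentiating in $r$ gives $\sum_\alpha X_r^\alpha F_\alpha(r)=0$, where $F_\alpha=\sum_wc_{\alpha w}I_w$. By modifying $X$ just before time $r>0$, we can give $X_r$ any value while changing the $F_\alpha(r)$ arbitrarily little. Hence every $F_\alpha$ vanishes identically, and $c=0$ follows by induction on $L$.

We now build a single path with $\Lambda>0$. Suppose that $X$ has been chosen on $[0,r_0]$ and that some $c\ne0$ is orthogonal to $I(r;X)$ for all $r\le r_0$. Pick $Y$ such that $\scal{T^*c,I(\,\cdot\,;Y)}$ does not vanish identically, and use it to continue $X$ on $[r_0,r_0+\tau]$. By \eqref{e:Chen}, this lowers the dimension of the space of such $c$. With $1/\tau$ equal to the number of words, the procedure produces the required path.

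Since $\Lambda$ is continuous and Wiener measure has full support, there is $c_0>0$ with $\Prob(\Lambda(X)>c_0)\ge c_0$. Cut $[0,1]$ into $n$ equal intervals. The corresponding paths $Y$ are independent Brownian motions, so \eqref{e:Chen} and \eqref{e:lower} give, for some $C$ and all $n\ge2$,
\[
\Prob\bigl(\Lambda(X)\le n^{-C}\bigr)\le(1-c_0)^n+\Prob(\sup|X|>n)\;.
\]
The right hand side decays exponentially in $n$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:brackets}]
Since $\omega_F$ is a seminorm in $F$, it suffices to prove \eqref{e:rate} for $V=V_{i,w_0}$. Fix an integer $L>|w_0|$. We run time backwards from $1$, setting
\[
X_r=W_{1-r}-W_1\;,\qquad v_r=u_{1-r}-QX_r\;,\qquad U_r=J_{1-r,1}\;.
\]
Then $X$ is a Brownian motion and $v$ is $\CC^1$ in $H^\infty$, with $v_0=u_1$ and $\dot v=-b(v+QX)$. By \eqref{e:back}, for every polynomial vector field $P$,
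\[
\frac d{dr}U_rP(v_r)=U_r\bigl(Db(u_{1-r})P(v_r)-DP(v_r)b(u_{1-r})\bigr)=\sum_\alpha X_r^\alpha\,U_r[P,b_\alpha](v_r)\;.
\]
Starting from $P=\sigma_i$ and iterating $L$ times, we obtain
\begin{equation}\label{e:Taylor}
J_{1-r,1}\sigma_i=\sum_wI_w(r)\,V_{i,w}(u_1)+\mathcal R(r)\;,\qquad\|\mathcal R(r)\|_E\le\Xi\,r^L\;,
\end{equation}
where the sum runs over the words of length less than $L$. The remainder is a finite sum of $L$-fold integrals of monomials in $X$ times terms $U_sV_{i,w}(v_s)$. By Assumption~\ref{ass:poly}, we can therefore choose $\Xi$ with moments of all orders. All of this holds path by path, so no adaptedness is required.

Define $\hat h(r;X)=\sum_w(\CM(X)^{-1})_{w_0w}I_w(r;X)$, so that $\int_0^1\hat h\,I_w\,dr=\delta_{ww_0}$. The $I_w$ are polynomial functionals of $X$. By Lemma~\ref{lem:Gram}, the process $\hat h$ thus belongs to $\mathbb D^{1,p}(L^2[0,1])$ for every $p$, and it has a square integrable Skorokhod integral. For $\tau\le1$, set $X^\tau_r=\tau^{-1/2}X_{\tau r}$ and
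\[
h_\tau(s)=\tau^{-1-|w_0|}\,\hat h\Bigl(\frac{1-s}\tau;X^\tau\Bigr)\mathbf 1_{[1-\tau,1]}(s)\;.
\]
Since $I_w(\tau r;X)=\tau^{|w|}I_w(r;X^\tau)$, we have $\int_0^1h_\tau(s)I_w(1-s)\,ds=\delta_{ww_0}$. Consider the random vector and the Skorokhod integral
\[
G_\tau=\int_0^1h_\tau(s)\,J_{s,1}\sigma_i\,ds\;,\qquad S_\tau=\int_0^1h_\tau(s)\,\delta W^i_s\;.
\]
By \eqref{e:Taylor} and Brownian scaling,
\[
\|G_\tau-V(u_1)\|_{L^2(\Prob;E)}\le C\tau^{L-|w_0|}\;,\qquad\|S_\tau\|_{L^2}\le C\tau^{-1/2-|w_0|}\;.
\]
Integration by parts on Wiener space, conditionally on $u_0$, gives $\E(D\psi(u_1)G_\tau)=\E(\psi(u_1)S_\tau)$ for every test function $\psi$. Since $u_1$ has law $\mu$, the perturbation $\E(G_\tau\,|\,u_1=\cdot\,)$ has the conjugate observable $\E(S_\tau\,|\,u_1=\cdot\,)$. Therefore
\[
\omega_V(\eps)\le C\bigl(\tau^{L-|w_0|}+\eps\,\tau^{-1/2-|w_0|}\bigr)\;.
\]
The choice $\tau=\eps^{1/(L+1/2)}$ gives the exponent $(L-|w_0|)/(L+\frac12)$. This tends to $1$ as $L\to\infty$, which proves \eqref{e:rate}.

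For the last statement, let $K$ be the closure in $L^2(\mu;E)$ of the perturbations that have a conjugate observable. We have shown that $\Lie\subset K$. If $G$ has a conjugate observable and $\chi$ is a test function, then $\chi G$ has the conjugate observable $\chi\Theta^G-D\chi\,G$. Hence $K$ contains all the products $\chi V_{i,w}$. If $F$ is orthogonal to $K$, it follows that, almost everywhere, $\scal{F(u),V_{i,w}(u)}_E=0$ for all $i$ and $w$. The bracket condition then forces $F=0$.
\end{proof}

\section{Application to the stochastic Navier--Stokes equations}\label{sec:NS}

We now let $u$ be the vorticity of a fluid on the torus $\R^2/2\pi\Z^2$, and let $H$ be the space of square integrable functions with mean zero. Writing $\CK u$ for the velocity field given by the Biot--Savart law, the equation is
\begin{equation}\label{e:NS}
du=\bigl(\nu\Delta u-\CK u\cdot\nabla u+\bar f\,\bigr)\,dt+\sum_{k\in\CZ/\pm}q_k\bigl(\cos(k\cdot x)\,dW^k+\sin(k\cdot x)\,d\tilde W^k\bigr)\;.
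\end{equation}
Here $\nu>0$ and $q_k>0$ are arbitrary, and $\CZ=-\CZ$ is a finite subset of $\Z^2\setminus\{0\}$. This is of the form \eqref{e:SPDE} with $A=-\nu\Delta$, and we take $E=H^2$.

\begin{assumption}\label{ass:NS}
The set $\CZ$ generates $\Z^2$ and contains two elements of different lengths. The mean force $\bar f$ lies in the range of $Q$.
\end{assumption}

The set $\CZ=\{\pm(1,0),\pm(1,1)\}$ is an example. Under this assumption, \eqref{e:NS} has a unique invariant measure $\mu$ \cite{NS,SGNS}. We fix $\eta>0$ sufficiently small.

\begin{theorem}\label{theo:NS}
Under Assumption~\ref{ass:NS}, the following hold.
\begin{enumerate}
\item[(a)] Some forcing $f$ in the range of $Q$ has no conjugate observable, so that the conclusions of Theorem~\ref{theo:fail} apply to it. If $\bar f=0$, there is $k\in\CZ$ such that the same is true of every $f\in H^2$ with $\hat f(k)\ne0$.
\item[(b)] For every perturbation $F\in L^2(\mu;H^2)$, the bounds \eqref{e:limit} hold and $\omega_F(\eps)\to0$. For every trigonometric polynomial $f\in H$ and every $\theta>0$, there is $C$ such that
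\[
\bigl|R_{f,\phi}(t)-\E\bigl(\Theta^f_\eps(z)\phi(u_t)\bigr)\bigr|\le C\eps^{1-\theta}e^{-\gamma t}\|\phi\|_\CC\;,\qquad\|\Theta^f_\eps\|_{L^2}\le C\eps^{-\theta}\;.
\]
\item[(c)] Let $f\in H^2$, and let $\mu_a$ be any invariant measure for the mean force $\bar f+af$. Then, for every $\phi\in\CC$,
\[
\frac d{da}\scal{\phi,\mu_a}\Big|_{a=0}=\int_0^\infty R_{f,\phi}(t)\,dt=\lim_{\eps\to0}\int_0^\infty\E\bigl(\Theta^f_\eps(z)\phi(u_t)\bigr)\,dt\;.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) includes the perturbation $F(u)=\Delta u$, which corresponds to a change of viscosity. Since $\mu$ has moments in every Sobolev space, Remark~\ref{rem:finite} shows that the rates in (b) are retained if only $\eps^{-\theta}$ modes are observed.
\end{remark}

We begin with the a priori bounds.

\begin{proposition}\label{prop:bounds}
Under Assumption~\ref{ass:NS}, equation \eqref{e:NS} satisfies Assumptions~\ref{ass:basic}, \ref{ass:gap}, \ref{ass:modes} and~\ref{ass:poly}.
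\end{proposition}

\begin{proof}
Parts (a) and (b) of Assumption~\ref{ass:basic} are the standard well-posedness and differentiability properties of the two-dimensional equations \cite{KS,NS,MP}. We also use the following known bounds \cite[Chapter~2]{KS}. There is $\vartheta_0>0$ such that, for $0<\vartheta\le\vartheta_0$ and every deterministic initial condition,
\begin{equation}\label{e:exp}
\E\exp\Bigl(\vartheta\|u_t\|^2+\frac\vartheta2\int_0^t\|u_s\|_1^2\,ds\Bigr)\le e^{\vartheta\|u_0\|^2+Ct}\;,\qquad\int e^{\vartheta_0\|u\|^2}\mu(du)\le C\;.
\end{equation}
These hold for every invariant measure, uniformly over mean forces in bounded subsets of $H$. Moreover, since $\bar f$ and the noise are smooth, the stationary solution is continuous in every $H^r$, and $\sup_{t\le1}\|u_t\|_r$ has moments of all orders.

Let $\rho=u-v$. The field $\CK v$ is divergence free, and $\|\CK\rho\|_{L^\infty}\le C\|\rho\|^{1/2}\|\rho\|_1^{1/2}$. Hence
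\[
\scal{N(u)-N(v),\rho}=-\scal{\CK\rho\cdot\nabla u,\rho}\le C\|u\|_1\|\rho\|^{3/2}\|\rho\|_1^{1/2}\le\tfrac12\|\rho\|_1^2+\Gamma(u)\|\rho\|^2\;,
\]
with $\Gamma(u)=C\|u\|_1^{4/3}$. For every $\vartheta>0$ we have $\Gamma(u)\le\vartheta\|u\|_1^2+C_\vartheta$, so Assumption~\ref{ass:modes} follows from \eqref{e:exp}.

The same estimate, applied to the linearised equation $\partial_t\zeta=-A\zeta-\CK u\cdot\nabla\zeta-\CK\zeta\cdot\nabla u$, gives $\|J_{s,t}\|\le\exp\int_s^t\Gamma(u_r)\,dr$. By \eqref{e:exp}, for every $p$ and $T$,
\begin{equation}\label{e:Jac}
\E\sup_{s\le t\le T}\|J_{s,t}\|^p\le C_{p,T}\,e^{\eta\|u_0\|^2}\;.
\end{equation}
If $8\eta\le\vartheta_0$, this completes the verification of Assumption~\ref{ass:basic}. The bound in Assumption~\ref{ass:gap} is \cite[Theorem~1.4]{SGNS}, which holds for all sufficiently small $\eta$. The continuity of $D\CP_t\phi$ follows from \eqref{e:exp} and \eqref{e:Jac} by uniform integrability.

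It remains to check Assumption~\ref{ass:poly}. The drift is a polynomial vector field, and \eqref{e:back} is Duhamel's formula for $t\mapsto J_{s,t}g-g$. To bound the Jacobian in $H^2$, we use $\|\CK u\cdot\nabla\zeta+\CK\zeta\cdot\nabla u\|_1\le C\|u\|_2\|\zeta\|_2$ and $\|\zeta\|_2\le\|\zeta\|^{1/3}\|\zeta\|_3^{2/3}$. These give
\[
\frac12\frac d{dt}\|\zeta\|_2^2+\|\zeta\|_3^2\le C\|u\|_2\|\zeta\|^{1/3}\|\zeta\|_3^{5/3}\le\|\zeta\|_3^2+C\|u\|_2^6\|\zeta\|^2\;.
\]
Therefore $\|J_{s,1}\|_{E\to E}^2\le1+C\sup_{t\le1}\|u_t\|_2^6\,\sup_{s\le t\le1}\|J_{s,t}\|^2$, and the right hand side has moments of all orders.
\end{proof}

\begin{proposition}\label{prop:Hormander}
Under Assumption~\ref{ass:NS}, the space $\Lie$ contains every trigonometric polynomial in $H$, viewed as a constant vector field.
\end{proposition}

\begin{proof}
If $\alpha$ is the $j$th unit multi-index, then $b_\alpha(u)=Db(u)\sigma_j$. For a constant vector field $g\in\Lie$, the bracket $[g,b_\alpha]=D^2b(g,\sigma_j)$ is again a constant element of $\Lie$. After complexification, for $k+\ell\neq0$,
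\[
D^2b\bigl(e^{ik\cdot x},e^{i\ell\cdot x}\bigr)=\pm(k^\perp\cdot\ell)\bigl(|k|^{-2}-|\ell|^{-2}\bigr)e^{i(k+\ell)\cdot x}\;.
\]
Hence the set of wave vectors whose modes belong to $\Lie$ contains $\CZ$, and it is stable under $k\mapsto k+\ell$ whenever $\ell\in\CZ$, $k^\perp\cdot\ell\ne0$ and $|k|\ne|\ell|$. By \cite[Proposition~4.4]{NS}, under Assumption~\ref{ass:NS} the smallest such set is $\Z^2\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:NS}]
Trigonometric polynomials are dense in $H^2$. The two propositions and Theorem~\ref{theo:brackets} therefore show that Assumption~\ref{ass:dense} holds, and that $\omega_f(\eps)\le C\eps^{1-\theta}$ for trigonometric polynomials. Part (b) now follows from Theorem~\ref{theo:limit}, and the first claim in (a) follows from Theorem~\ref{theo:fail}.

For the second claim in (a), note that by Riesz's theorem $f$ has a conjugate observable if and only if
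\begin{equation}\label{e:Riesz}
\Bigl|\int D\psi(u)f\,\mu(du)\Bigr|\le C\|\psi\|_{L^2(\mu)}\qquad\text{for all }\psi\in\CC^1_b(H)\;.
\end{equation}
When $\bar f=0$, the law of the noise is invariant under spatial translations, and so is $\mu$ by uniqueness. If $f$ satisfies \eqref{e:Riesz}, then all its translates do, with the same constant. The same is then true of the averages $\int f(\,\cdot+y)\cos(k\cdot y+c)\,dy$, for $c\in\R$. If $\hat f(k)\ne0$, these averages span $\cos(k\cdot x)$ and $\sin(k\cdot x)$. So if the claim failed for every $k\in\CZ$, then every $\sigma_i$ would have a conjugate observable, contradicting Theorem~\ref{theo:fail}.

The second equality in (c) follows by integrating \eqref{e:limit}. The first is the linear response statement of \cite{HM}, and we include a short proof along the same lines. Let $|a|\le1$. Starting from $\mu_a$, run the perturbed equation up to time $s$ and the unperturbed equation from $s$ to $t$. The derivative of the endpoint with respect to $s$ is $aJ_{s,t}f$, where the Jacobian is taken along the unperturbed piece. Integrating over $s$ and taking expectations, which is justified by \eqref{e:exp} and \eqref{e:Jac}, we obtain
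\[
\scal{\phi-\CP_t\phi,\mu_a}=a\int_0^t\scal{D(\CP_{t-s}\phi)f,\mu_a}\,ds\;.
\]
Letting $t\to\infty$ and using Assumption~\ref{ass:gap} gives
\[
\scal{\phi,\mu_a}-\scal{\phi,\mu}=a\scal{\Psi,\mu_a}\;,\qquad\Psi(u)=\int_0^\infty D(\CP_t\phi)(u)f\,dt\;.
\]
The function $\Psi$ is continuous and bounded by $Ce^{\eta\|u\|^2}$. By \eqref{e:exp}, the right hand side is thus $O(a)$ for every $\phi\in\CC$. The measures $\mu_a$ are tight, since their second moments in $H^1$ are bounded, so they converge weakly to $\mu$ as $a\to0$. Uniform integrability now yields $\scal{\Psi,\mu_a}\to\scal{\Psi,\mu}=\int_0^\infty R_{f,\phi}(t)\,dt$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AOT} A.~Azouani, E.~Olson and E.~S.~Titi. Continuous data assimilation using general interpolant observables. \emph{J. Nonlinear Sci.} 24 (2014), 277--304.

\bibitem{BC} V.~Bally and L.~Caramellino. Convergence and regularity of probability laws by using an interpolation method. \emph{Ann. Probab.} 45 (2017), 1110--1159.

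\bibitem{BBP} J.~Bedrossian, A.~Blumenthal and S.~Punshon-Smith. A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations. \emph{Invent. Math.} 227 (2022), 429--516.

\bibitem{BLSZ} D.~Bl\"omker, K.~Law, A.~M.~Stuart and K.~C.~Zygalakis. Accuracy and stability of the continuous-time 3DVAR filter for the Navier--Stokes equation. \emph{Nonlinearity} 26 (2013), 2193--2219.

\bibitem{CKB} G.~Carigi, T.~Kuna and J.~Br\"ocker. Linear and fractional response for nonlinear dissipative SPDEs. \emph{Nonlinearity} 37 (2024).

\bibitem{CHT} J.~Coe, M.~Hairer and L.~Tolomeo. Quasi-Gaussianity of the 2D stochastic Navier--Stokes equations. arXiv:2510.13460.

\bibitem{CH} F.~C.~Cooper and P.~H.~Haynes. Climate sensitivity via a nonparametric fluctuation--dissipation theorem. \emph{J. Atmos. Sci.} 68 (2011), 937--953.

\bibitem{CT} T.~M.~Cover and J.~A.~Thomas. \emph{Elements of Information Theory}. Second edition, Wiley, 2006.

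\bibitem{DPD} G.~Da~Prato and A.~Debussche. Estimate for $P_tD$ for the stochastic Burgers equation. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 1248--1258.

\bibitem{DR} A.~Debussche and M.~Romito. Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. \emph{Probab. Theory Related Fields} 158 (2014), 575--596.

\bibitem{DD} A.~Dembo and J.-D.~Deuschel. Markovian perturbation, response and fluctuation dissipation theorem. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010), 822--852.

\bibitem{Duncan} T.~E.~Duncan. On the calculation of mutual information. \emph{SIAM J. Appl. Math.} 19 (1970), 215--220.

\bibitem{FP} C.~Foias and G.~Prodi. Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2. \emph{Rend. Sem. Mat. Univ. Padova} 39 (1967), 1--34.

\bibitem{Follmer} H.~F\"ollmer. An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic Differential Systems}, Lect. Notes Control Inf. Sci. 69, Springer, 1985, 156--163.

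\bibitem{GDBS} L.~T.~Giorgini, K.~Deck, T.~Bischoff and A.~N.~Souza. Response theory via generative score modeling. arXiv:2402.01029.

\bibitem{GFS} L.~T.~Giorgini, F.~Falasca and A.~N.~Souza. Predicting forced responses of probability distributions via the fluctuation-dissipation theorem and generative modeling. arXiv:2504.13333.

\bibitem{GWW} G.~A.~Gottwald, C.~L.~Wormell and J.~Wouters. On spurious detection of linear response and misuse of the fluctuation-dissipation theorem in finite time series. \emph{Physica D} 331 (2016), 89--101.

\bibitem{Gray} R.~M.~Gray. \emph{Entropy and Information Theory}. Second edition, Springer, 2011.

\bibitem{GB} A.~Gritsun and G.~Branstator. Climate response using a three-dimensional operator based on the fluctuation--dissipation theorem. \emph{J. Atmos. Sci.} 64 (2007), 2558--2575.

\bibitem{HM} M.~Hairer and A.~J.~Majda. A simple framework to justify linear response theory. \emph{Nonlinearity} 23 (2010), 909--922.

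\bibitem{NS} M.~Hairer and J.~C.~Mattingly. Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing. \emph{Ann. of Math.} 164 (2006), 993--1032.

\bibitem{SGNS} M.~Hairer and J.~C.~Mattingly. Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations. \emph{Ann. Probab.} 36 (2008), 2050--2091.

\bibitem{Hypo} M.~Hairer and J.~C.~Mattingly. A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs. \emph{Electron. J. Probab.} 16 (2011), 658--738.

\bibitem{Kubo} R.~Kubo. The fluctuation-dissipation theorem. \emph{Rep. Prog. Phys.} 29 (1966), 255--284.

\bibitem{KS} S.~Kuksin and A.~Shirikyan. \emph{Mathematics of Two-Dimensional Turbulence}. Cambridge University Press, 2012.

\bibitem{KuSt} S.~Kusuoka and D.~Stroock. Applications of the Malliavin calculus, II. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985), 1--76.

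\bibitem{LY} F.~Ledrappier and L.-S.~Young. Dimension formula for random transformations. \emph{Comm. Math. Phys.} 117 (1988), 529--548.

\bibitem{Leith} C.~E.~Leith. Climate response and fluctuation dissipation. \emph{J. Atmos. Sci.} 32 (1975), 2022--2026.

\bibitem{MAG} A.~J.~Majda, R.~V.~Abramov and M.~J.~Grote. \emph{Information Theory and Stochastics for Multiscale Nonlinear Systems}. American Mathematical Society, 2005.

\bibitem{MP} J.~C.~Mattingly and \'E.~Pardoux. Malliavin calculus for the stochastic 2D Navier--Stokes equation. \emph{Comm. Pure Appl. Math.} 59 (2006), 1742--1790.

\bibitem{Nualart} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.

\bibitem{Ruelle} D.~Ruelle. A review of linear response theory for general differentiable dynamical systems. \emph{Nonlinearity} 22 (2009), 855--870.

\bibitem{Vincent} P.~Vincent. A connection between score matching and denoising autoencoders. \emph{Neural Comput.} 23 (2011), 1661--1674.

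\end{thebibliography}
\end{document}
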